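\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}
\newcommand{\he}{\mathrm{H}}
\newcommand{\sS}{\mathrm{S}}
\newcommand{\sR}{\mathrm{R}}
\newcommand{\sD}{\mathrm{D}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\zeros}{\bm{0}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\setP}{\mathcal{P}}
\newcommand{\Hsr}{\bm{H}_{\mathrm{SR}}}
\newcommand{\Hsd}{\bm{H}_{\mathrm{SD}}}
\newcommand{\Hrd}{\bm{H}_{\mathrm{RD}}}
\newcommand{\xs}{\bm{x}_{\sS}}
\newcommand{\xr}{\bm{x}_{\sR}}
\newcommand{\yr}{\bm{y}_{\sR}}
\newcommand{\yd}{\bm{y}_{\sD}}
\newcommand{\nr}{\bm{n}_{\sR}}
\newcommand{\nd}{\bm{n}_{\sD}}
\newcommand{\tyr}{\tilde{\bm{y}}_{\sR}}
\newcommand{\tyd}{\tilde{\bm{y}}_{\sD}}
\newcommand{\tnr}{\tilde{\bm{n}}_{\sR}}
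\newcommand{\tnd}{\tilde{\bm{n}}_{\sD}}
\newcommand{\Ns}{N_{\sS}}
\newcommand{\Nr}{N_{\sR}}
\newcommand{\Nd}{N_{\sD}}
\newcommand{\PS}{P_{\sS}}
\newcommand{\PR}{P_{\sR}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bK}{\bm{K}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\Cv}{\bm{C}_{\mathrm{V}}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bz}{\bm{z}}
\newcommand{\be}{\bm{e}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\bSig}{\bm{\Sigma}}
\newcommand{\bGam}{\bm{\Gamma}}
\newcommand{\bDel}{\bm{\Delta}}
\newcommand{\bLam}{\bm{\Lambda}}
\newcommand{\bXi}{\bm{\Xi}}
\newcommand{\rpdf}{R_{\mathrm{PDF}}}
\newcommand{\rdf}{R_{\mathrm{DF}}}
\newcommand{\rp}{R_{\mathrm{P2P}}}
\newcommand{\rbc}{R_{\mathrm{BC}}}
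\newcommand{\rmac}{R_{\mathrm{MAC}}}
\newcommand{\csb}{C_{\mathrm{CSB}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Partial Decode-and-Forward Achieves the Capacity of Almost Every MIMO Relay Channel with More Source than Destination Antennas Above a Finite SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks when the partial decode-and-forward (PDF) strategy achieves the capacity of the Gaussian multiple-input multiple-output (MIMO) relay channel. Gaussian inputs are known to maximize the PDF rate, but for generic channel gains this rate has only been known to lie within a constant gap of the capacity. We prove that if the source has more antennas than the destination, then for almost all channel gain matrices the PDF rate equals the capacity at every signal-to-noise ratio (SNR) above a finite threshold. The relay need not be a better receiver than the destination. The capacity is generically strictly below the cut-set bound, and the statement fails for every other antenna configuration. For Rayleigh distributed gains and any fixed transmit powers, PDF achieves the capacity with probability tending to one as the number of source antennas grows. We first show that the PDF rate of every channel is its capacity under the least favorable correlation between relay and destination noise. We then use a transportation inequality to replace the true correlation by the least favorable one within the converse. The cost of this replacement is linear in the amount of noise that the relay forwards. This gives an explicit condition for the optimality of PDF, which we finally verify for generic channels.
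\end{abstract}

\section{Introduction}

In the Gaussian multiple-input multiple-output (MIMO) relay channel, a source communicates with a destination both directly and through a full-duplex relay, and each of the three nodes may have several antennas. This work determines the capacity of this channel for a large set of channel gains and transmit powers.

The relay channel is due to van der Meulen~\cite{vdM}. Cover and El Gamal~\cite{CEG} established the \emph{cut-set bound} (CSB) and the rates of the strategies now called \emph{decode-and-forward} (DF), \emph{compress-and-forward} (CF), and \emph{partial decode-and-forward} (PDF). In the last of these, the relay decodes one part of the message, while the other part is sent by \emph{point-to-point} (P2P) transmission. PDF achieves the capacity of degraded and reversely degraded channels~\cite{CEG}, of semideterministic channels~\cite{EGA}, and of channels with orthogonal sender components~\cite{EGZ}. In each case, the converse is the CSB.

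For the Gaussian MIMO relay channel, the CSB and the DF rate were evaluated in~\cite{WZH,NF}, and PDF was introduced in~\cite{LVH}. Hellings et al.~\cite{HGWU} related the Gaussian PDF rate to the sum rate of a broadcast channel. Gerdes et al.~\cite{GHWU}, whose paper is the starting point of the present work, showed that Gaussian inputs maximize the PDF rate, and an algorithm for this maximization was given in~\cite{HGWiU}. These results identify the best PDF scheme, but they do not say whether another scheme can do better. Jin and Kim~\cite{JK} proved that PDF is within $\min\{\Ns,\Nr\}$ bits and within a factor of two of the CSB, where $\Ns$ and $\Nr$ are the numbers of source and relay antennas.

One obstacle to an exact result is that the CSB is not tight in general. For Gaussian channels with a digital relay link, this was shown by geometric arguments in~\cite{WO,WBO} and by optimal transport in~\cite{BWO}. Building on~\cite{GN}, El Gamal, Gohari, and Nair~\cite{EGN} derived an upper bound that is strictly below the CSB for every single-antenna Gaussian relay channel with nonzero gains. A general capacity formula proposed in~\cite{Pon} was refuted in~\cite{Shiu}. We are not aware of a capacity theorem for generic MIMO relay channels in which neither receiver is stronger than the other, which is the situation that PDF was designed for.

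In this paper, we prove such a theorem. Our main result (Theorem~\ref{thm:main}) states that, under rank conditions on the channel gains, PDF achieves the capacity as soon as the capacity of the cut around the source exceeds that of the cut around the destination by a fixed margin and the relay power is not too small. Consequently, PDF achieves the capacity of almost every channel at every sufficiently high signal-to-noise ratio (SNR) if the source has more antennas than the destination, and we show that this antenna condition is also necessary (Corollary~\ref{cor:snr}). With many source antennas, no assumption on the transmit powers is needed (Corollary~\ref{cor:massive}). In these regimes, the capacity generically lies strictly below the CSB. It is strictly above the DF rate unless the relay is at least as strong as the destination in every direction.

The proof has three parts. First, we show that the PDF rate of every channel equals its capacity under the least favorable correlation of the two noise vectors (Theorem~\ref{thm:worst}). This device goes back to Sato~\cite{Sato}. It is known to give tight bounds for MIMO broadcast and wiretap channels~\cite{VJG,YC,KW}, and correlations that make a scalar relay channel degraded were identified in~\cite{ZJGC}. Sato's argument does not yield a converse for independent noise, however, because the capacity of a relay channel depends on the correlation. The second and central part overcomes this problem (Theorem~\ref{thm:criterion}). We start from the single-letter inequalities of~\cite{EGN} and change the coupling of the noise vectors inside them by means of Talagrand's inequality~\cite{Tal}. The use of transport couplings in relay converses is due to~\cite{BWO}. The coupling constructed here imitates the least favorable correlation, at a cost that is linear in the amount of forwarded noise. In the third part, we analyze the optimality conditions of the PDF rate maximization to show that the resulting criterion holds generically.

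\emph{Notation:} Logarithms are natural. We write $\bA^{\he}$, $\bA^{+}$, $|\bA|$, and $\|\bA\|$ for the conjugate transpose, pseudoinverse, determinant, and spectral norm of $\bA$, and $\succeq$ for the positive semidefinite order. The zero-mean proper complex Gaussian distribution with covariance $\bm{C}$ is $\CN(\zeros,\bm{C})$. For sequences, $\bm{y}_i^j=(\bm{y}_i,\dots,\bm{y}_j)$ and $\bm{y}^j=\bm{y}_1^j$. ``Almost every'' refers to Lebesgue measure.

\section{System Model}

The source, the relay, and the destination have $\Ns$, $\Nr$, and $\Nd$ antennas. In each channel use, the relay and the destination receive
\begin{equation}\label{eq:model}
\yr=\Hsr\xs+\nr,\qquad \yd=\Hsd\xs+\Hrd\xr+\nd .
\end{equation}
The gain matrices are constant and known to all nodes. The noise is independent of the message and independent over time, with
\begin{equation}
\begin{bmatrix}\nr\\ \nd\end{bmatrix}\sim\CN(\zeros,\bK(\bPhi_0)),\qquad
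\bK(\bPhi)=\begin{bmatrix}\id&\bPhi\\ \bPhi^{\he}&\id\end{bmatrix},\qquad \|\bPhi_0\|<1 .
\end{equation}
Every nonsingular noise covariance takes this form after whitening at each receiver. The case of main interest is the standard model with independent noise, $\bPhi_0=\zeros$.

A code of length $n$ maps a uniformly distributed message $M$ to $\xs^n$. The relay input $\bm{x}_{\sR,i}$ is a function of $\yr^{i-1}$, and the destination estimates $M$ from $\yd^n$. The inputs satisfy
\begin{equation}
\frac1n\sum_{i=1}^n\E\|\bm{x}_{\sS,i}\|^2\le\PS,\qquad \frac1n\sum_{i=1}^n\E\|\bm{x}_{\sR,i}\|^2\le\PR,
\end{equation}
where $\PS,\PR>0$. The capacity $C(\bPhi_0)$ is the supremum of the rates achievable with vanishing average error probability. We abbreviate
\begin{equation}
\bH=\begin{bmatrix}\Hsr\\ \Hsd\end{bmatrix},\qquad \bG=[\Hsd,\Hrd],\qquad \bW=\Hsr^{\he}\Hsr-\Hsd^{\he}\Hsd .
\end{equation}

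\section{Partial Decode-and-Forward and the Cut-Set Bound}

The PDF strategy achieves the rate~\cite{CEG},~\cite[Chapter~16]{EK}
\begin{equation}\label{eq:pdf}
\rpdf=\sup\,\min\bigl\{I(\bm{u};\yr|\xr)+I(\xs;\yd|\bm{u},\xr),\ I(\xs,\xr;\yd)\bigr\},
\end{equation}
where the supremum is over all $(\bm{u},\xs,\xr)$ that are independent of the noise and meet the power constraints. Each mutual information in~\eqref{eq:pdf} involves only one output, so $\rpdf$ does not depend on $\bPhi_0$.

As in~\cite{HGWU,GHWU}, we split the inputs into an innovative and a cooperative part. If $\bA\xr$ is the linear least-squares estimate of $\xs$ from $\xr$, let
\begin{equation}\label{eq:induced}
\bS=\E\bigl[(\xs-\bA\xr)(\xs-\bA\xr)^{\he}\bigr],\qquad
\bQ=\E\left[\begin{bmatrix}\bA\xr\\ \xr\end{bmatrix}\begin{bmatrix}\bA\xr\\ \xr\end{bmatrix}^{\he}\right].
\end{equation}
With $\bQ_{\sS}$ and $\bQ_{\sR}$ denoting the diagonal blocks of $\bQ$, this pair lies in the compact convex set
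\begin{equation}
\setP=\{(\bS,\bQ):\ \bS\succeq\zeros,\ \bQ\succeq\zeros,\ \tr\bS+\tr\bQ_{\sS}\le\PS,\ \tr\bQ_{\sR}\le\PR\}.
\end{equation}
The broadcast cut and the multiple-access cut are described by
\begin{align}
f(\bS,\bPhi)&=\log|\bY|-\log|\bK(\bPhi)|, & \bY&=\bK(\bPhi)+\bH\bS\bH^{\he},\\
g(\bS,\bQ)&=\log|\bSig|, & \bSig&=\id+\Hsd\bS\Hsd^{\he}+\bG\bQ\bG^{\he}.
\end{align}
Since Gaussian inputs maximize the CSB and the DF rate~\cite{WZH,NF},
\begin{equation}
\csb(\bPhi)=\max_{\setP}\min\{f(\bS,\bPhi),g(\bS,\bQ)\},
\end{equation}
and $\rdf$ is the same expression with $\log|\id+\Hsr\bS\Hsr^{\he}|$ in place of $f$. The P2P capacity and the capacities of the two individual cuts are
\begin{equation}
\rp=\max_{\setP}g(\bS,\zeros),\qquad \rbc=\max_{\setP}f(\bS,\zeros),\qquad \rmac=\max_{\setP}g(\bS,\bQ).
\end{equation}

To evaluate~\eqref{eq:pdf} for Gaussian inputs, define
\begin{equation}\label{eq:F}
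F(\bS)=\max_{\zeros\preceq\Cv\preceq\bS}\ \log\frac{|\id+\Hsr\bS\Hsr^{\he}|}{|\id+\Hsr\Cv\Hsr^{\he}|}+\log|\id+\Hsd\Cv\Hsd^{\he}| .
\end{equation}
Take independent $(\bm{x}_0,\xr)\sim\CN(\zeros,\bQ)$, $\bm{q}\sim\CN(\zeros,\bS-\Cv)$, and $\bm{v}\sim\CN(\zeros,\Cv)$, and put $\bm{u}=\bm{x}_0+\bm{q}$ and $\xs=\bm{u}+\bm{v}$. Because $h(\yr|\xr)\ge h(\yr|\bm{x}_0,\xr)$, the first term in~\eqref{eq:pdf} is at least the objective in~\eqref{eq:F}. The second term equals $g(\bS,\bQ)$. Hence, for all $\|\bPhi\|<1$,
\begin{equation}\label{eq:chain}
\max_{\setP}\min\{F(\bS),g(\bS,\bQ)\}\le\rpdf\le C(\bPhi)\le\csb(\bPhi).
\end{equation}

\section{Least Favorable Noise Correlation}

As a first step, we show that~\eqref{eq:chain} becomes tight when it is minimized over $\bPhi$. For $\bS\succeq\zeros$, let
\begin{equation}
\bB_{\sR}=\Hsr\bS^{1/2},\quad \bB_{\sD}=\Hsd\bS^{1/2},\quad \bA_{\sR}=\id+\bB_{\sR}^{\he}\bB_{\sR},\quad \bA_{\sD}=\id+\bB_{\sD}^{\he}\bB_{\sD}.
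\end{equation}
Let $\gamma_i>0$ be the eigenvalues of $\bA_{\sD}^{-1}\bA_{\sR}$, and put $\omega(\bS)=\max_i\min\{\gamma_i,1/\gamma_i\}\le1$. Identities of the form~\eqref{eq:Fformula} are known from the MIMO wiretap channel~\cite{KW,BLPS}. We give a proof because we also need the bound on $\|\bPhi\|$.

\begin{lemma}\label{lem:F}
For every $\bS\succeq\zeros$,
\begin{equation}\label{eq:Fformula}
F(\bS)=\log|\bA_{\sD}|+\sum_i\log\max\{\gamma_i,1\}=\inf_{\|\bPhi\|<1}f(\bS,\bPhi).
\end{equation}
If $\omega(\bS)<1$, the infimum is attained by some $\bPhi$ with $\|\bPhi\|^2\le\omega(\bS)$.
\end{lemma}

\begin{proof}
Denote the middle expression by $F_0$ and write $\omega=\omega(\bS)$. Choose eigenvectors with $\bA_{\sR}\bt_i=\gamma_i\bA_{\sD}\bt_i$ and $\bt_i^{\he}\bA_{\sD}\bt_j=\delta_{ij}$. Let $\mathcal{U}_{\sR}$ and $\mathcal{U}_{\sD}$ be spanned by those with $\gamma_i\ge1$ and $\gamma_i<1$, respectively.

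Collect the latter eigenvectors in a matrix $\bm{T}$ and put $\Cv=\bS^{1/2}\bm{T}(\bm{T}^{\he}\bm{T})^{-1}\bm{T}^{\he}\bS^{1/2}$, or $\Cv=\zeros$ if there are none. The objective in~\eqref{eq:F} then equals
\[
\log|\bA_{\sR}|-\log|\bm{T}^{\he}\bA_{\sR}\bm{T}|+\log|\bm{T}^{\he}\bA_{\sD}\bm{T}|=F_0 .
\]
On the other hand, for any $\Cv$ and with $\xs=\bm{q}+\bm{v}$ and $\xr=\zeros$, this objective is $I(\bm{q};\yr)+I(\xs;\yd|\bm{q})\le I(\xs;\yr,\yd)$. Thus $F_0\le F(\bS)\le f(\bS,\bPhi)$ for all $\|\bPhi\|<1$.

It remains to construct $\bPhi$. For $\bt\in\mathcal{U}_{\sR}$ and $\bm{s}\in\mathcal{U}_{\sD}$, we have $\bt^{\he}\bA_{\sD}\bt\le\omega\,\bt^{\he}\bA_{\sR}\bt$, $\bm{s}^{\he}\bA_{\sR}\bm{s}\le\omega\,\bm{s}^{\he}\bA_{\sD}\bm{s}$, and $\bt^{\he}\bA_{\sR}\bm{s}=\bt^{\he}\bA_{\sD}\bm{s}=0$. As $\omega\le1$, it follows that
\[
\|\bB_{\sD}\bt\|^2\le\omega\|\bB_{\sR}\bt\|^2,\quad \|\bB_{\sR}\bm{s}\|^2\le\omega\|\bB_{\sD}\bm{s}\|^2,\quad (\bB_{\sR}\bt)^{\he}\bB_{\sR}\bm{s}=(\bB_{\sD}\bt)^{\he}\bB_{\sD}\bm{s}.
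\]
Decompose $\mathbb{C}^{\Nr}$ and $\mathbb{C}^{\Nd}$ into $\bB_{\sR}\mathcal{U}_{\sR}$ and $\bB_{\sD}\mathcal{U}_{\sD}$, respectively, and their orthogonal complements. The requirements
\begin{equation}\label{eq:interp}
\bPhi^{\he}\bB_{\sR}\bt=\bB_{\sD}\bt\quad(\bt\in\mathcal{U}_{\sR}),\qquad \bPhi\bB_{\sD}\bm{s}=\bB_{\sR}\bm{s}\quad(\bm{s}\in\mathcal{U}_{\sD})
\end{equation}
prescribe the first block row and the first block column of $\bPhi$. By the preceding display, both are well defined, have norm at most $\sqrt\omega$, and agree in their common block. Parrott's theorem~\cite{Par} states that the remaining block of such a $2\times2$ block matrix can be chosen so that the whole matrix obeys the same norm bound. So~\eqref{eq:interp} has a solution with $\|\bPhi\|^2\le\omega$.

Let $\bK=\bK(\bPhi)\succeq\zeros$, and define $\bLam$ by $\bLam\bt=(\bB_{\sR}\bt,\zeros)$ on $\mathcal{U}_{\sR}$ and $\bLam\bm{s}=(\zeros,\bB_{\sD}\bm{s})$ on $\mathcal{U}_{\sD}$. Then~\eqref{eq:interp} reads $\bH\bS^{1/2}=\bK\bLam$. The matrix $\id+\bLam^{\he}\bK\bLam=\id+\bS^{1/2}\bH^{\he}\bLam$ acts as $\bA_{\sR}$ on $\mathcal{U}_{\sR}$ and as $\bA_{\sD}$ on $\mathcal{U}_{\sD}$, so its log-determinant is $F_0$. Diagonalizing $\bK$ shows that
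\[
f(\bS,r\bPhi)=\log\bigl|\id+\bLam^{\he}\bK\bigl(r\bK+(1-r)\id\bigr)^{-1}\bK\bLam\bigr|\to F_0\qquad(r\uparrow1).
\]
If $\omega<1$, we may take $r=1$.
\end{proof}

To obtain one correlation that works for all $\bS$, consider, for $\lambda\in[0,1]$,
\begin{equation}
L(\bS,\bQ;\lambda,\bPhi)=\lambda f(\bS,\bPhi)+(1-\lambda)g(\bS,\bQ).
\end{equation}
This function is concave in $(\bS,\bQ)$. It is convex in $\bPhi$ because $\log|\bK+\bm{C}|-\log|\bK|$ is convex in $\bK\succ\zeros$ for fixed $\bm{C}\succeq\zeros$~\cite[Lemma~II.3]{DC}. For $0\le r<1$, let
\begin{equation}\label{eq:Rr}
F_r(\bS)=\min_{\|\bPhi\|\le r}f(\bS,\bPhi),\qquad R_r=\max_{\setP}\min\{F_r(\bS),g(\bS,\bQ)\}.
\end{equation}

\begin{lemma}\label{lem:minimax}
We have $R_r=\min_{\|\bPhi\|\le r}\csb(\bPhi)$. Moreover, there are $\lambda\in[0,1]$ and $\|\bPhi\|\le r$ such that every maximizer $(\bS,\bQ)$ in~\eqref{eq:Rr} maximizes $L(\cdot,\cdot;\lambda,\bPhi)$ over $\setP$, with value $R_r$. If $\lambda>0$, then $f(\bS,\bPhi)=F_r(\bS)=R_r$.
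\end{lemma}

\begin{proof}
The function $F_r$ is concave and continuous. Applying the minimax theorem first to $\lambda$ and then to $\bPhi$ gives
\[
R_r=\min_\lambda\max_{\setP}\,[\lambda F_r+(1-\lambda)g]=\min_\lambda\min_{\|\bPhi\|\le r}\max_{\setP}L .
\]
Likewise, $\min_\lambda\max_{\setP}L=\csb(\bPhi)$, which proves the first claim. Let $(\lambda,\bPhi)$ attain the minimum. At a maximizer in~\eqref{eq:Rr}, we have $f\ge F_r\ge R_r$ and $g\ge R_r$, while $L\le R_r$. The other claims follow.
\end{proof}

\begin{theorem}\label{thm:worst}
For every Gaussian MIMO relay channel,
\begin{equation}\label{eq:worst}
\rpdf=\max_{\setP}\min\{F(\bS),g(\bS,\bQ)\}=\inf_{\|\bPhi\|<1}C(\bPhi)=\inf_{\|\bPhi\|<1}\csb(\bPhi).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:F}, $F$ is continuous and $F_r\downarrow F$ as $r\uparrow1$. By Dini's theorem, the convergence is uniform on $\setP$. Hence $R_r=\min_{\|\bPhi\|\le r}\csb(\bPhi)$ converges to the leftmost term of~\eqref{eq:chain}.
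\end{proof}

The first equality in~\eqref{eq:worst} recovers the optimality of Gaussian inputs from~\cite{GHWU}.

\section{Arbitrary Noise Correlation}

We now show that, under an explicit condition, the true correlation $\bPhi_0$ gives no larger capacity than the least favorable one.

\begin{definition}\label{def:saddle}
A tuple $(\bS,\bQ;\lambda,\bPhi)$ with $(\bS,\bQ)\in\setP$, $\lambda\in[0,1]$, and $\|\bPhi\|<1$ is called a saddle point if
\begin{enumerate}
\item[(S1)] $(\bS,\bQ)$ maximizes $L(\cdot,\cdot;\lambda,\bPhi)$ over $\setP$,
\item[(S2)] $f(\bS,\bPhi)=F(\bS)$, and
\item[(S3)] $L(\bS,\bQ;\lambda,\bPhi)=\min\{F(\bS),g(\bS,\bQ)\}$.
\end{enumerate}
\end{definition}

Let $\bGam=\bH^{\he}\bY^{-1}\bH$ denote the gradient of $f$ with respect to $\bS$. Since Slater's condition holds, (S1) is equivalent to the Karush--Kuhn--Tucker conditions
\begin{align}
\bm{Z}_1&=\mu_{\sS}\id-\lambda\bGam-(1-\lambda)\Hsd^{\he}\bSig^{-1}\Hsd\succeq\zeros, & \bm{Z}_1\bS&=\zeros,\label{eq:kkt1}\\
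\bm{Z}_2&=\diag(\mu_{\sS}\id,\mu_{\sR}\id)-(1-\lambda)\bG^{\he}\bSig^{-1}\bG\succeq\zeros, & \bm{Z}_2\bQ&=\zeros,\label{eq:kkt2}
\end{align}
where each multiplier $\mu_{\sS},\mu_{\sR}\ge0$ vanishes unless its power constraint is active. By Lemma~\ref{lem:F} and convexity, (S2) holds if and only if $\bPhi$ is a stationary point of $f(\bS,\cdot)$. This means that $\bY^{-1}$ and $\bK(\bPhi)^{-1}$ have the same upper right block:
\begin{equation}\label{eq:stat}
[\bY^{-1}]_{12}=-\bXi,\qquad \bXi=\bPhi(\id-\bPhi^{\he}\bPhi)^{-1}.
\end{equation}

The converse uses the following consequence of Talagrand's inequality.

\begin{lemma}\label{lem:transport}
Let $\bm{n}\sim\CN(\zeros,\id)$, and let $T$ be a random vector with $a=I(\bm{n};T)<\infty$. On an extended probability space, there is $\bw\sim\CN(\zeros,\id)$, independent of $T$, such that $\be=\bm{n}-\bw$ satisfies
\begin{equation}\label{eq:transport}
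\E[\be\bw^{\he}]=-\bDel,\qquad \E[\be\be^{\he}]=2\bDel,\qquad 2\tr\bDel\le a
\end{equation}
for some $\bDel\succeq\zeros$.
\end{lemma}

\begin{proof}
For real components of variance $1/2$, Talagrand's inequality~\cite{Tal} states that any distribution $\nu$ can be coupled with $\CN(\zeros,\id)$ at a mean squared distance of at most the relative entropy $D(\nu\|\CN(\zeros,\id))$. Apply this to the law of $\bm{n}$ given $T=t$, with optimal couplings chosen measurably in $t$~\cite[Corollary~5.22]{Vil}. This yields $\bw\sim\CN(\zeros,\id)$, independent of $T$, with $\E\|\bm{n}-\bw\|^2\le a$.

Let $\E[\bm{n}\bw^{\he}]=\bm{P}\bm{U}$ with $\bm{P}\succeq\zeros$ and $\bm{U}$ unitary, and replace $\bw$ by $\bm{U}\bw$. This does not increase $\E\|\bm{n}-\bw\|^2$, because $\tr\bm{P}\ge\Real\tr(\bm{P}\bm{U})$. Now $\E[\bm{n}\bw^{\he}]=\bm{P}$. As both $\bm{n}$ and $\bw$ have covariance $\id$, \eqref{eq:transport} holds with $\bDel=\id-\bm{P}$.
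\end{proof}

\begin{theorem}\label{thm:criterion}
Let $(\bS^\star,\bQ^\star;\lambda,\bPhi)$ be a saddle point, and put $\phi=\|\bPhi\|$ and $\phi_0=\|\bPhi_0\|$. If
\begin{equation}\label{eq:criterion}
\lambda+\left(\frac{\phi+\phi_0}{1+\phi\phi_0}\right)^2\le1,
\end{equation}
then $C(\bPhi_0)=\rpdf=L(\bS^\star,\bQ^\star;\lambda,\bPhi)$. For independent noise, the condition is $\lambda+\|\bPhi\|^2\le1$.
\end{theorem}

\begin{proof}
\emph{Achievability:} Let $L^\star=L(\bS^\star,\bQ^\star;\lambda,\bPhi)$. By (S3) and~\eqref{eq:chain}, $L^\star\le\rpdf\le C(\bPhi_0)$.

\emph{Converse:} By Fano's inequality, it suffices to show that every code satisfies $R:=\frac1nI(M;\yd^n)\le L^\star$.

\emph{Step 1 (single-letter bounds).} This step follows~\cite{EGN}. The outputs have finite second moments, and $h(\yr^n,\yd^n|M)=n\log|\pi e\bK(\bPhi_0)|$ is finite. Hence all entropies in this step are finite. With $V_i=(\yr^{i-1},\bm{y}_{\sD,i+1}^n)$, summing the differences $h(\yr^{i-1},\bm{y}_{\sD,i}^n)-h(\yr^{i},\bm{y}_{\sD,i+1}^n)$ gives
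\begin{equation}\label{eq:telescope}
h(\yd^n)-h(\yr^n)=\sum_{i=1}^n\bigl[h(\bm{y}_{\sD,i}|V_i)-h(\bm{y}_{\sR,i}|V_i)\bigr].
\end{equation}
The same identity holds conditionally on $M$.

Let $\iota$ be uniform on $\{1,\dots,n\}$ and independent of everything else. From now on, symbols without a time index are taken at time $\iota$. Put $V=(\iota,V_\iota)$ and $T=(M,V)$. Then $\xr$ is a function of $V$, and $\xs$ is a function of $T$. The noise $(\nr,\nd)$ has law $\CN(\zeros,\bK(\bPhi_0))$ and is independent of $(\xs,\xr)$. It need not be independent of $T$, since the relay may forward it. Define
\[
a_{\sR}=I(\nr;T),\quad a_{\sD}=I(\nd;T),\quad h_{\sR}=\Nr\log(\pi e),\quad h_{\sD}=\Nd\log(\pi e),
\]
and let $(\bS,\bQ)\in\setP$ be given by~\eqref{eq:induced}. Since $h(\yr^n|M)=nh_{\sR}$, the conditional form of~\eqref{eq:telescope} yields
\begin{equation}\label{eq:condent}
\tfrac1nh(\yd^n|M)=h_{\sD}+a_{\sR}-a_{\sD}.
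\end{equation}
We bound $h(\yd^n)$ in two ways. First, $\frac1nh(\yd^n)\le h(\yd)\le h_{\sD}+g(\bS,\bQ)$. Second, we use~\eqref{eq:telescope} together with $\frac1nh(\yr^n)\le h(\yr|\xr)$. This gives
\begin{align}
R&\le g(\bS,\bQ)-(a_{\sR}-a_{\sD}),\label{eq:mac0}\\
R&\le h(\yr|\xr)+h(\yd|V)-h(\yr|V)-h_{\sD}-a_{\sR}+a_{\sD}.\label{eq:bc0}
\end{align}

We also need the Gaussian strong data processing inequality
\begin{equation}\label{eq:sdpi}
a_{\sD}\le\phi_0^2a_{\sR}.
\end{equation}
To see it, write $\nd=\bPhi_0^{\he}\nr+\bm{n}'$, where $\bm{n}'$ is independent of $(T,\nr)$. This settles the case $\phi_0=0$. Otherwise, let $\bar{\bm{n}}=\phi_0\nr+(1-\phi_0^2)^{1/2}\bz$ with an independent $\bz\sim\CN(\zeros,\id)$. The linear form of the entropy power inequality~\cite{DCT} gives $h(\bar{\bm{n}}|T)\ge\phi_0^2h(\nr|T)+(1-\phi_0^2)h_{\sR}$, that is, $I(\bar{\bm{n}};T)\le\phi_0^2a_{\sR}$. Adding independent Gaussian noise of covariance $\id-\phi_0^{-2}\bPhi_0^{\he}\bPhi_0$ to $\phi_0^{-1}\bPhi_0^{\he}\bar{\bm{n}}$ reproduces the law of $\nd$ given $T$, which proves~\eqref{eq:sdpi}. Consequently,
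\begin{equation}\label{eq:mac}
R\le g(\bS,\bQ)-(1-\phi_0^2)a_{\sR}.
\end{equation}

\emph{Step 2 (changing the coupling).} The right-hand side of~\eqref{eq:bc0} depends only on the laws of $(T,\nr)$ and $(T,\nd)$. We may therefore couple the two noise vectors in a different way. Apply Lemma~\ref{lem:transport} to $\nr$ and to $\nd$ separately. This gives matrices $\bDel_{\sR},\bDel_{\sD}$ and, for each noise vector, a conditional law given $(\bw,T)$.

Now draw $(\bw_{\sR},\bw_{\sD})\sim\CN(\zeros,\bK(\bPhi))$ independently of $T$. Using these conditional laws and independent randomization, generate $\tnr$ from $(\bw_{\sR},T)$ and $\tnd$ from $(\bw_{\sD},T)$. Then $(T,\tnr)$ and $(T,\tnd)$ have the laws of $(T,\nr)$ and $(T,\nd)$. By data processing,
\begin{equation}\label{eq:dpi}
I(\tnr;\tnd|T)\le I(\bw_{\sR};\bw_{\sD})=-\log|\bK(\bPhi)| .
\end{equation}
Let $\tyr,\tyd$ be the outputs~\eqref{eq:model} with the new noise. Their joint entropies are finite by~\eqref{eq:dpi}, and
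\begin{align*}
h(\yr|\xr)+h(\yd|V)-h(\yr|V)
&=h(\tyr|\xr)+h(\tyd|\tyr,V)-h(\tyr|\tyd,V)\\
&\le h(\tyr,\tyd|\xr)-h(\tnr|\tnd,T)\\
&\le h(\tyr,\tyd|\xr)-h_{\sR}+a_{\sR}-\log|\bK(\bPhi)| .
\end{align*}
Each of $\tnr$ and $\tnd$ has covariance $\id$ and is uncorrelated with $(\xs,\xr)$. With $\tilde\bPhi=\E[\tnr\tnd^{\he}]$, the vector $\bH(\xs-\bA\xr)+(\tnr,\tnd)$ thus has second moment matrix $\bK(\tilde\bPhi)+\bH\bS\bH^{\he}$. It differs from $(\tyr,\tyd)$ by a function of $\xr$. The maximum entropy bound and~\eqref{eq:bc0} now give
\begin{equation}\label{eq:bc1}
R\le\log|\bK(\tilde\bPhi)+\bH\bS\bH^{\he}|-\log|\bK(\bPhi)|+a_{\sD}.
\end{equation}

\emph{Step 3 (cost of the change).} Let $\bY$ and $\bGam$ be evaluated at $(\bS^\star,\bPhi)$. We bound the first log-determinant in~\eqref{eq:bc1} by its tangent at $\bY$ and use~\eqref{eq:stat}:
\begin{equation}\label{eq:bc2}
R\le f(\bS^\star,\bPhi)+\tr\bigl(\bGam(\bS-\bS^\star)\bigr)+2\Real\tr\bigl(\bXi^{\he}(\bPhi-\tilde\bPhi)\bigr)+a_{\sD}.
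\end{equation}
Let $\be_{\sR}=\tnr-\bw_{\sR}$ and $\be_{\sD}=\tnd-\bw_{\sD}$. The vector $\bw_{\sD}-\bPhi^{\he}\bw_{\sR}$ is independent of $(T,\bw_{\sR},\tnr)$, so~\eqref{eq:transport} gives $\E[\be_{\sR}\bw_{\sD}^{\he}]=-\bDel_{\sR}\bPhi$. In the same way, $\E[\bw_{\sR}\be_{\sD}^{\he}]=-\bPhi\bDel_{\sD}$. Therefore,
\begin{equation}\label{eq:shift}
\bPhi-\tilde\bPhi=\bDel_{\sR}\bPhi+\bPhi\bDel_{\sD}-\E[\be_{\sR}\be_{\sD}^{\he}].
\end{equation}
The matrices $\bPhi\bXi^{\he}$ and $\bXi^{\he}\bPhi$ are positive semidefinite with norm $\phi^2/(1-\phi^2)$, and $\|\bXi\|=\phi/(1-\phi^2)$. By~\eqref{eq:transport} and the Cauchy--Schwarz inequality,
\begin{align*}
2\Real\tr\bigl(\bXi^{\he}(\bPhi-\tilde\bPhi)\bigr)+a_{\sD}
&\le\frac{\phi^2(a_{\sR}+a_{\sD})+2\phi\sqrt{a_{\sR}a_{\sD}}}{1-\phi^2}+a_{\sD}
=\frac{(\phi\sqrt{a_{\sR}}+\sqrt{a_{\sD}})^2}{1-\phi^2}.
\end{align*}
With~\eqref{eq:sdpi}, we arrive at
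\begin{equation}\label{eq:bc}
R\le f(\bS^\star,\bPhi)+\tr\bigl(\bGam(\bS-\bS^\star)\bigr)+\frac{(\phi+\phi_0)^2}{1-\phi^2}\,a_{\sR}.
\end{equation}

\emph{Step 4 (combining the cuts).} Add $\lambda$ times~\eqref{eq:bc} to $1-\lambda$ times~\eqref{eq:mac}, and bound the concave function $g$ by its tangent at $(\bS^\star,\bQ^\star)$. The terms that are linear in $(\bS-\bS^\star,\bQ-\bQ^\star)$ add up to the directional derivative of $L$ towards a point of $\setP$, which is nonpositive by (S1). Hence
\[
R\le L^\star+a_{\sR}\left[\lambda\frac{(\phi+\phi_0)^2}{1-\phi^2}-(1-\lambda)(1-\phi_0^2)\right].
\]
Since $(\phi+\phi_0)^2+(1-\phi^2)(1-\phi_0^2)=(1+\phi\phi_0)^2$, the bracket is nonpositive exactly when~\eqref{eq:criterion} holds.
\end{proof}

\section{Generic Gaussian MIMO Relay Channel}

Condition~\eqref{eq:criterion} refers to the solution of an optimization problem. In this section, we derive it from conditions on the channel itself.

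\begin{definition}
The channel is called regular if $\Hrd\neq\zeros$ and
\begin{equation}
\rank\bW=\rank\bH>\rank\Hsd=\Nd .
\end{equation}
It is called $\kappa$-regular, where $\kappa\ge1$, if in addition $\|\bH\|^2$, $\|\bW^+\|$, $\|\Hsd^+\|^2$, $\|\Hrd\|^2$, and $\|\Hrd^+\|^2$ are at most $\kappa$.
\end{definition}

Every regular channel is $\kappa$-regular for all large $\kappa$. No ordering of the two receivers is assumed, i.e., $\bW$ may be indefinite.

\begin{theorem}\label{thm:main}
For all $\Nr$, $\Nd$, $\kappa\ge1$, and $\phi_0\in[0,1)$, there is a finite $\delta$ with the following property. If the channel is $\kappa$-regular, $\|\bPhi_0\|\le\phi_0$, $\PR\ge1/\kappa$, and
\begin{equation}\label{eq:margin}
\rbc\ge\rmac+\delta,
\end{equation}
then
\begin{equation}\label{eq:capacity}
C(\bPhi_0)=\rpdf=\max_{\setP}\min\{F(\bS),g(\bS,\bQ)\}.
\end{equation}
Moreover, $\rp<\rpdf$; $\rdf<\rpdf$ unless $\bW\succeq\zeros$; and $\rpdf<\csb(\zeros)$ unless $\Hsr\Hsd^{\he}=\zeros$.
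\end{theorem}

\begin{proof}
Let $m=\rank\bH\le\Nr+\Nd$. Components of $\xs$ in the kernel of $\bH$ reach neither receiver, so we may assume $\Ns=m$. Then $\bW$ is invertible. From $\|\bt\|/\kappa\le\|\bW\bt\|\le\sqrt\kappa\|\bH\bt\|$, we get $\bH^{\he}\bH\succeq\kappa^{-3}\id$. All constants implied by $O(\cdot)$ in this proof depend only on $\kappa$, $\Nr$, and $\Nd$. Put
\[
P=\PS,\qquad \rho=1+\frac{\PR}{\PS},\qquad r=\Bigl(1-\frac1{\kappa(1+\kappa)}\Bigr)^{1/2}.
\]
Since $\delta\le\rbc\le m\log(1+\kappa P)$, a large $\delta$ forces a large $P$. We assume $\delta\ge0$ and $P\ge1$.

For $\|\bPhi\|\le r$, we have $(1-r)\id\preceq\bK(\bPhi)\preceq2\id$. If $s_1\ge\dots\ge s_m$ are the eigenvalues of $\bS$, it follows that
\begin{align}
f(\bS,\bPhi)&=\sum_{j=1}^m\log(1+s_j)+O(1),\label{eq:fest}\\
\bS\preceq\bGam^{-1}&=\bS+\bigl(\bH^{\he}\bK(\bPhi)^{-1}\bH\bigr)^{-1}\preceq\bS+2\kappa^3\id.\label{eq:gamest}
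\end{align}
In particular, $\rbc=m\log P+O(1)$. At the point $\bS=(P/m)\id$, $\bQ=\diag(\zeros,(\PR/\Nr)\id)$, we have $g\ge\log(\rho P^{\Nd})-O(1)$ and $F_r\ge\rbc-O(1)\ge g-O(1)$. Together with $R_r\le\rmac$, this shows
\begin{equation}\label{eq:Rest}
\log(\rho P^{\Nd})-O(1)\le R_r\le m\log P-\delta+O(1).
\end{equation}

From now on, let $(\bS,\bQ)$ be any maximizer in~\eqref{eq:Rr}, and take $(\lambda,\bPhi)$ from Lemma~\ref{lem:minimax}. Then (S1), and hence~\eqref{eq:kkt1} and~\eqref{eq:kkt2}, hold. We will show that $\bS\succeq\id$ and that $\lambda$ is small.

\emph{Step 1 (the multipliers).} Taking traces of $\bm{Z}_1\bS=\zeros$ and $\bm{Z}_2\bQ=\zeros$ gives
\[
\mu_{\sS}\PS+\mu_{\sR}\PR=\lambda\tr(\bGam\bS)+(1-\lambda)\tr(\id-\bSig^{-1})\le m .
\]
Furthermore, $\bGam\succeq(P+2\kappa^3)^{-1}\id$, $\|\Hsd^{\he}\bSig^{-1}\Hsd\|\ge(\kappa\|\bSig\|)^{-1}$, and $\|\bSig\|=O(\rho P)$. As one of $\lambda$ and $1-\lambda$ is at least $1/2$, $\bm{Z}_1\succeq\zeros$ yields a lower bound on $\mu_{\sS}$. Thus
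\begin{equation}\label{eq:mus}
0<\mu_{\sS}\le m/P,\qquad 1/\mu_{\sS}=O(\rho P).
\end{equation}
With $\bm{D}=[\zeros,\id_{\Nr}]$, the trace of the lower right block of $\bm{Z}_2\bQ=\zeros$ gives
\[
\mu_{\sR}\PR=(1-\lambda)\tr\bigl((\bSig^{-1/2}\Hrd\bm{D}\bQ^{1/2})^{\he}\,\bSig^{-1/2}\bG\bQ^{1/2}\bigr)\le\sqrt{\kappa\|\bSig^{-1}\|\PR}\,\sqrt{\Nd},
\]
by the Cauchy--Schwarz inequality. Since $\log|\bSig|\ge R_r$, \eqref{eq:Rest} implies $\|\bSig^{-1}\|\le\|\bSig\|^{\Nd-1}/|\bSig|=O(\rho^{\Nd-2}/P)$. Using $\PR\ge1/\kappa$ and~\eqref{eq:mus}, we obtain
\begin{equation}\label{eq:theta}
\frac1\theta:=1+\kappa^2\frac{\mu_{\sR}}{\mu_{\sS}}=O\bigl(\rho^{\Nd/2}\sqrt P\bigr).
\end{equation}

\emph{Step 2 (the source uses all directions).} Let $\tau=\lambda/\mu_{\sS}$ and $\bE=(1-\lambda)\Hsd^{\he}\bSig^{-1}\Hsd/\mu_{\sS}$. By~\eqref{eq:kkt1}, $\tau\bGam\preceq\id-\bE\preceq\id$ and $\tr(\bS(\id-\bE))=\tau\tr(\bGam\bS)$. Let $0\le\varepsilon_1\le\dots\le\varepsilon_m$ be the eigenvalues of $\id-\bE$. From~\eqref{eq:gamest} and the rearrangement inequality for traces of Hermitian matrices,
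\begin{equation}\label{eq:tau}
s_m\ge\tau-2\kappa^3,\qquad \sum_{j=1}^ms_j\varepsilon_j\le\tr\bigl(\bS(\id-\bE)\bigr)\le m\tau .
\end{equation}
As $\rank\bE\le\Nd$, we have $\varepsilon_j=1$ for $j>\Nd$.

We claim that $\varepsilon_{\Nd}\ge\theta$. The vectors $\bt$ for which $\Hsd\bt$ lies in the range of $\Hrd$ form a subspace of dimension $m-\Nd+\rank\Hrd\ge m-\Nd+1$. For such a $\bt$, the vector $\bz=((1-\theta)\bt,\ \theta\Hrd^+\Hsd\bt)$ satisfies $\bG\bz=\Hsd\bt$. Hence $\bz^{\he}\bm{Z}_2\bz\ge0$ gives
\[
\bt^{\he}\bE\bt\le\Bigl((1-\theta)^2+\theta^2\kappa^2\frac{\mu_{\sR}}{\mu_{\sS}}\Bigr)\|\bt\|^2=(1-\theta)\|\bt\|^2,
\]
and the claim follows from the Courant--Fischer theorem.

By~\eqref{eq:tau}, we now have $s_{\Nd}\le m\tau/\theta$ and $s_j\le m\tau$ for $j>\Nd$. Also, $s_j\le P$ for all $j$. Inserting~\eqref{eq:fest} and~\eqref{eq:Rest} into $R_r\le f(\bS,\bPhi)$ yields
\[
\rho P=O\bigl((1+s_{\Nd})(1+\tau)^{m-\Nd}\bigr).
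\]
With $s_{\Nd}\le P$, this gives $\rho=O((1+\tau)^m)$. With $s_{\Nd}\le m\tau/\theta$ and~\eqref{eq:theta}, it gives $\sqrt P=O(\rho^{\Nd/2}(1+\tau)^m)$. Therefore,
\[
P=O\bigl((1+\tau)^{m(\Nd+2)}\bigr).
\]
If $\delta$, and hence $P$, is large enough, then $\tau\ge1+2\kappa^3$. Thus $\lambda>0$, and $\bS\succeq\id$ by~\eqref{eq:tau}.

\emph{Step 3 (verifying the criterion).} Since $\bS$ is invertible, for each $\gamma_i$ there is $\bz\ne\zeros$ with $(\bS^{-1}+\Hsr^{\he}\Hsr)\bz=\gamma_i(\bS^{-1}+\Hsd^{\he}\Hsd)\bz$. Equivalently,
\[
\bW\bz=(\gamma_i-1)(\bS^{-1}+\Hsd^{\he}\Hsd)\bz=(1-\gamma_i^{-1})(\bS^{-1}+\Hsr^{\he}\Hsr)\bz .
\]
Taking norms shows that $|\gamma_i-1|$ and $|1-\gamma_i^{-1}|$ are at least $1/(\kappa(1+\kappa))$. So $\omega(\bS)\le r^2$, and Lemma~\ref{lem:F} gives $F_r(\bS)=F(\bS)$. As $\lambda>0$, Lemma~\ref{lem:minimax} yields
\begin{equation}\label{eq:active}
f(\bS,\bPhi)=F(\bS)=R_r .
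\end{equation}
Hence $(\bS,\bQ;\lambda,\bPhi)$ is a saddle point.

By~\eqref{eq:fest}, \eqref{eq:Rest}, and~\eqref{eq:active}, $1+s_m=O(Pe^{-\delta/m})$. From~\eqref{eq:mus} and~\eqref{eq:tau}, we conclude that
\begin{equation}\label{eq:lambda}
\lambda=\tau\mu_{\sS}\le(s_m+2\kappa^3)\,m/P=O(e^{-\delta/m}).
\end{equation}
The fraction in~\eqref{eq:criterion} is increasing in both norms, so it is at most $(r+\phi_0)/(1+r\phi_0)<1$. Thus~\eqref{eq:criterion} holds for sufficiently large $\delta$. Theorem~\ref{thm:criterion} gives $C(\bPhi_0)=\rpdf=R_r$, and~\eqref{eq:capacity} follows from Theorem~\ref{thm:worst}.

\emph{Step 4 (strict inequalities).} As $F\le F_r$ and $\rpdf=R_r$, every maximizer in~\eqref{eq:capacity} is a maximizer in~\eqref{eq:Rr}. It therefore satisfies $\bS\succeq\id$ and $F(\bS)=\rpdf$.

Note that $F(\bS)\ge g(\bS,\zeros)$. If $\rp=\rpdf$, the waterfilling covariance for $\Hsd$, together with $\bQ=\zeros$, would thus be a maximizer. This is impossible since its rank is at most $\Nd<m$.

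Similarly, $F(\bS)=\log|\bA_{\sR}|+\sum_i\log\max\{1,1/\gamma_i\}$. If $\rdf=\rpdf$, an optimal pair for DF is a maximizer with $\log|\bA_{\sR}|\ge\rpdf=F(\bS)$. Then all $\gamma_i\ge1$, which means $\bW\succeq\zeros$.

Finally, suppose that $\csb(\zeros)=\rpdf$. A maximizer $(\bS,\bQ)$ in~\eqref{eq:capacity} then also attains $\csb(\zeros)=R_0$. Lemma~\ref{lem:minimax} with $r=0$, \eqref{eq:kkt1}, and $\bS\succ\zeros$ give $\lambda'$ and $\mu'$ with
\begin{equation}\label{eq:kkt0}
\mu'\id=\lambda'\bH^{\he}(\id+\bH\bS\bH^{\he})^{-1}\bH+(1-\lambda')\Hsd^{\he}\bSig^{-1}\Hsd .
\end{equation}
Here $\lambda'>0$ because $0<\rank\Hsd<m$. Hence $f(\bS,\zeros)=R_0=F(\bS)$, and~\eqref{eq:stat} with $\bPhi=\zeros$ gives $\Hsr\bS\Hsd^{\he}=\zeros$. As $\bS\succ\zeros$, the ranges of $\Hsr^{\he}$ and $\Hsd^{\he}$ intersect trivially. Moreover, \eqref{eq:kkt0} takes the form
\[
\mu'\id=\Hsr^{\he}\bm{M}_{\sR}\Hsr+\Hsd^{\he}\bm{M}_{\sD}\Hsd,\qquad \bm{M}_{\sD}\succ\zeros .
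\]
For $\bt$ in the range of $\Hsr^{\he}$, the vector $\Hsd^{\he}\bm{M}_{\sD}\Hsd\bt$ thus lies in both ranges and must vanish. So $\Hsd\bt=\zeros$ for all such $\bt$, i.e., $\Hsr\Hsd^{\he}=\zeros$.
\end{proof}

A condition like~\eqref{eq:margin} cannot be dispensed with. If the margin has the opposite sign, a direct comparison with CF shows that PDF is suboptimal.

\begin{theorem}\label{thm:cf}
Suppose that the row spaces of $\Hsr$ and $\Hsd$ have a nonzero vector in common. There are $c,\delta',P'>0$, depending only on $\Hsr$ and $\Hsd$, such that $C(\zeros)\ge\rpdf+c$ whenever $\PS\ge P'$ and $\rmac\ge\rbc+\delta'$.
\end{theorem}

\begin{proof}
Again assume $\Ns=m=\rank\bH$. There is an invertible $\bm{T}$ with $\Hsr^{\he}\Hsr=\bm{T}\diag(\alpha_i)\bm{T}^{\he}$ and $\Hsd^{\he}\Hsd=\bm{T}\diag(1-\alpha_i)\bm{T}^{\he}$, where $0\le\alpha_i\le1$. By assumption, some $\alpha_i$ lies in $(0,1)$. Let
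\[
\bJ=\bm{T}\diag(\max\{\alpha_i,1-\alpha_i\})\bm{T}^{\he},\qquad \bJ_\epsilon=\Hsd^{\he}\Hsd+(1+\epsilon)^{-1}\Hsr^{\he}\Hsr,
\]
and fix $\epsilon>0$ so small that $2c:=\log|\bJ_\epsilon|-\log|\bJ|>0$. Both source links are stochastically degraded versions of a link with gain $\bJ^{1/2}$. Replacing both gains in~\eqref{eq:F} by $\bJ^{1/2}$ therefore shows $F(\bS)\le\log|\id+\bJ\bS|$. By Theorem~\ref{thm:worst} and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:pdfub}
\rpdf\le\log|\bJ|+m\log\frac{\PS+\tr\bJ^{-1}}{m}.
\end{equation}

For independent inputs and a quantized version $\hat{\bm{y}}$ of $\yr$, CF achieves~\cite[Theorem~16.4]{EK}
\[
\min\bigl\{I(\xs;\hat{\bm{y}},\yd|\xr),\ I(\xs,\xr;\yd)-I(\yr;\hat{\bm{y}}|\xs,\xr,\yd)\bigr\}.
\]
Use white Gaussian inputs at full power, and obtain $\hat{\bm{y}}$ by adding $\CN(\zeros,\epsilon\id)$ noise to $\yr$. The first term is $\log|\id+(\PS/m)\bJ_\epsilon|\le\rbc$. Every admissible joint input covariance is dominated by $2\diag(\PS\id,\PR\id)$, so the second term is at least
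\[
\rmac-\Nd\log(2\max\{m,\Nr\})-\Nr\log(1+1/\epsilon).
\]
For large $\delta'$, the first term is the smaller one. Then $C(\zeros)\ge\log|\bJ_\epsilon|+m\log(\PS/m)$, and the claim follows from~\eqref{eq:pdfub} for large $\PS$.
\end{proof}

\begin{corollary}\label{cor:snr}
Let the noise be independent, and fix the ratio $\PR/\PS$.
\begin{enumerate}
\item If $\Ns>\Nd$, then for almost every $(\Hsr,\Hsd,\Hrd)$, PDF achieves the capacity for all sufficiently large $\PS$.
\item If $\Ns<\Nd$, then for almost every $(\Hsr,\Hsd,\Hrd)$, PDF is strictly suboptimal for all sufficiently large $\PS$. If $\Ns=\Nd$, this suboptimality occurs on a set of positive measure.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Ns>\Nd$ and $m=\min\{\Ns,\Nr+\Nd\}$, so that $\rank\bW\le\rank\bH\le m$ and $m>\Nd$. The leading $m\times m$ minor of $\bW$ is a polynomial in the real and imaginary parts of the gains. It is nonzero if the rows of $\Hsd$ are the first $\Nd$ unit vectors and the nonzero rows of $\Hsr$ are the next $m-\Nd$ unit vectors. Hence it is nonzero almost everywhere, and almost every channel is regular. As $\rbc-\rmac=(m-\Nd)\log\PS+O(1)$, Theorem~\ref{thm:main} applies for large $\PS$.

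If $\Ns\le\Nd$, then almost everywhere $\Hsd$ has full column rank and $\Hsr\ne\zeros$, so the row spaces intersect nontrivially. For $\Ns<\Nd$, we also have $\rank\bG>\Ns$ almost everywhere, and thus $\rmac-\rbc\to\infty$. For $\Ns=\Nd$ and $\PS\ge1$, white inputs give $\rmac-\rbc\ge\log(1+\|\Hrd\|^2)-c'$, with $c'$ independent of $\Hrd$ and $\PS$. This exceeds $\delta'$ whenever $\|\Hrd\|$ is large enough. Theorem~\ref{thm:cf} and Fubini's theorem complete the proof.
\end{proof}

Since $\delta$ in Theorem~\ref{thm:main} does not depend on $\Ns$, array gain can take the place of transmit power.

\begin{corollary}\label{cor:massive}
Fix $\Nr$, $\Nd$, $\PS$, $\PR$, $\bPhi_0$, and $\Hrd\ne\zeros$. Let the entries of $\Hsr$ and $\Hsd$ be independent with laws $\CN(0,\sigma_{\sR}^2)$ and $\CN(0,\sigma_{\sD}^2)$, respectively, for arbitrary $\sigma_{\sR},\sigma_{\sD}>0$. Then the probability that $C(\bPhi_0)=\rpdf$ tends to one as $\Ns\to\infty$.
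\end{corollary}

\begin{proof}
Replace $\bH$ by $\bH/\sqrt{\Ns}$ and $\PS$ by $\Ns\PS$, which gives an equivalent channel. By the law of large numbers, $\bH\bH^{\he}$ then converges in probability to $\diag(\sigma_{\sR}^2\id,\sigma_{\sD}^2\id)$. The nonzero eigenvalues of $\bW$ are those of $\diag(\id,-\id)\bH\bH^{\he}$. Thus, for a fixed $\kappa\ge1/\PR$ that is large enough, the channel is $\kappa$-regular with $\rank\bH=\Nr+\Nd$ with probability tending to one. On this event, $\rbc-\rmac\ge\Nr\log\Ns-O(1)$, and Theorem~\ref{thm:main} applies for large $\Ns$.
\end{proof}

\section{Discussion}

We showed that the Gaussian PDF rate is the capacity of a regular MIMO relay channel whenever the multiple-access cut is the bottleneck by a fixed margin and the relay power is not too small. We conclude with comments on the proof, a worked example, and the cases that remain open.

\subsection{Comments on the Proof of Theorem~\ref{thm:criterion}}

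For independent noise, $a_{\sD}=0$, and~\eqref{eq:condent} shows that $a_{\sR}=\frac1nI(\nr^n;\yd^n|M)$. This is the rate at which the relay's noise reaches the destination. By~\eqref{eq:mac}, the multiple-access cut loses $a_{\sR}$. By~\eqref{eq:bc}, the broadcast cut gains at most $a_{\sR}\phi^2/(1-\phi^2)$. The two cuts have weights $1-\lambda$ and $\lambda$, so forwarding noise cannot pay off if $\lambda+\phi^2\le1$.

It is essential that the gain is linear in $a_{\sR}$. Talagrand's inequality only bounds the distance between $\nr$ and $\bw_{\sR}$ by $\sqrt{a_{\sR}}$, and a gain of this order would outweigh any linear loss for small $a_{\sR}$. However, the two vectors have the same covariance. The displacement is therefore almost uncorrelated with $\bw_{\sR}$, and the shift~\eqref{eq:shift} is of order $a_{\sR}$.

\subsection{Interpretation of the Saddle Point}

The subspaces $\mathcal{U}_{\sR}$ and $\mathcal{U}_{\sD}$ in Lemma~\ref{lem:F} split the innovative signal into directions that are better received by the relay and by the destination, respectively. By~\eqref{eq:interp}, the least favorable noise makes the channel degraded on the first subspace and reversely degraded on the second. The norm $\|\bPhi\|$ is small if each receiver has a clear advantage on its own subspace. The condition $\rank\bW=\rank\bH$ rules out a tie.

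If $\Ns>\Nd$, the source can reach the relay in directions that the destination does not observe. The broadcast cut can then be supported with a small share of the source power, which makes its weight $\lambda$ small. Since $\bK(\bPhi)\preceq2\id$ implies $f(\bS,\zeros)\le f(\bS,\bPhi)+m\log2$, we also have $\csb(\zeros)-\rpdf\le\lambda m\log2$. By~\eqref{eq:lambda}, the CSB is approached as the SNR grows, although for generic gains it is not attained at any sufficiently high SNR.

\subsection{Evaluation of the Capacity}

By Lemma~\ref{lem:F}, $F$ is concave and has a closed form, so~\eqref{eq:capacity} is a convex optimization problem; see also~\cite{HGWiU}. We have not tried to optimize the margin $\delta$. For a given channel, it is better to check~\eqref{eq:criterion} directly, and this can succeed at moderate SNR. Consider
\[
\Hsr=\bigl[\tfrac35,\tfrac45\bigr],\qquad \Hsd=[1,0],\qquad \Hrd=1,\qquad \PS=6,\qquad \PR=1,
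\]
where all three links have unit norm. Let
\[
\bS=\begin{bmatrix}4&1/3\\ 1/3&1\end{bmatrix},\qquad \bQ=[1,0,1]^{\he}[1,0,1],\qquad \lambda=\tfrac5{14},\qquad \bPhi=\tfrac13 .
\]
Both power constraints are active, and
\[
\bSig=9,\qquad \bY=\begin{bmatrix}17/5&3\\ 3&5\end{bmatrix},\qquad [\bY^{-1}]_{12}=-\tfrac38=-\bXi,\qquad \bGam=\diag\bigl(\tfrac15,\tfrac25\bigr).
\]
Thus $f=g=\log9$, \eqref{eq:stat} holds, and~\eqref{eq:kkt1} and~\eqref{eq:kkt2} hold with $\mu_{\sS}=\mu_{\sR}=1/7$. This is a saddle point, and~\eqref{eq:criterion} is satisfied for all $\phi_0\le7/11$. For these correlations, and in particular for independent noise, the capacity is exactly $\log9$.

In comparison, DF and P2P transmission achieve at most $\log7$, and CF, which uses independent inputs, achieves at most $\log8$. The CSB for independent noise exceeds $\log9$, because $f(\bS,\zeros)=\log(89/9)$ and moving a little power from the second antenna to the first increases $g$.

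\subsection{Open Cases}

Our results do not determine the capacity of every Gaussian MIMO relay channel. Condition~\eqref{eq:criterion} is sufficient, but we do not claim that it is necessary. For regular channels with intersecting row spaces, Theorems~\ref{thm:main} and~\ref{thm:cf} decide whether PDF is optimal at high SNR except when $\rbc-\rmac$ lies in a bounded interval. The exact transition within this interval remains open. So do the channels with $\rank\bW<\rank\bH$ and the value of the capacity where PDF is suboptimal.

\end{document}
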